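\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\renewcommand{\theresult}{\Alph{result}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\DD}{{\mathcal D}}

\begin{document}

\begin{center}
{\Large\bf A converse for the Volterra integrable case}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
\noindent
Volterra showed in 1937 that his Hamiltonian $N$-species system is completely integrable when the interaction coefficients have the form $A_{rs}=\epsilon_r\epsilon_s(B_r-B_s)$. In the first part of this note we prove the converse, for every $N$ and every skew-symmetric matrix. If the food web is connected, the growth coefficients $\epsilon_r$ are nonzero, and interacting species have different growth coefficients, then no other choice of $A$ is integrable. The first integrals may be arbitrary meromorphic functions of Volterra's canonical variables, and the conclusion extends to integrability by quadratures. In the second part we allow equal growth coefficients, and we show that for three species there are then exactly three further integrable cases.
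\end{abstract}

\bigskip

\noindent
KEYWORDS: Volterra systems, Complete integrability, Non-integrability, Holonomy

\section{Introduction}

Quantities that oscillate like a predator and its prey occur well beyond biology, Goodwin's growth cycle \cite{Goodwin} being the classical example in economics. Scalia and Ragnisco \cite{SR} proposed to assemble several such pairs into a Hamiltonian model of economy and environment. For this purpose they returned to the integrable $N$-species system of Volterra \cite{V}, and they ended by asking for a richer integrable model, with more conjugate pairs.

Later work \cite{SRTZ,RZ1,RZ2} showed that Volterra's system reduces to one degree of freedom, however many species it contains, so it does not itself provide such a model. Integrable systems with linear terms and interaction matrices of higher rank are constructed in \cite{CHK,KMQ1,KMQ2}; in the families of \cite{KMQ1,KMQ2} several interacting species share one growth coefficient. All these results are sufficient conditions. Whether the known cases are exhaustive is listed as open in \cite{CKDB} even for one particular matrix with four species, where the evidence for non-integrability is numerical. For three species there are extensive searches for integrals of a prescribed form \cite{GMRSW,Cairo} and, in the absence of linear terms, a classification of the Liouvillian integrals of degree zero \cite{MO}.

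Here we give a necessary and sufficient condition, valid for any number of species and any skew-symmetric matrix, provided the growth coefficients are nonzero and differ for interacting species. The condition is Volterra's own (Theorem \ref{main}). For three species we also classify the cases with equal growth coefficients (Theorem \ref{three}).

The idea of reading non-integrability from the branching of solutions in complex time goes back to Ziglin \cite{Z} and underlies the Morales--Ramis theory \cite{MRS}. Those criteria require the integrals to be meromorphic near a particular solution. The particular solutions available here lie where some populations vanish, and there even Volterra's integrals have logarithmic singularities. We use instead the convergence of iterated commutators of maps close to the identity, an idea of Zassenhaus that Ghys \cite{Ghys} extended to holomorphic maps (see also \cite{LR,RR}). It requires no assumption on the behaviour of the integrals as a population tends to zero.

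\section{The Model}

Volterra extended the predator-prey equations to a community of $N$ species with pairwise encounters. In the conservative case his equations are
\begin{equation}
\dot N_r=N_r\Big(\epsilon_r+\sum_{s=1}^N A_{rs}N_s\Big),\qquad A_{rs}=-A_{sr},\qquad r=1,\dots,N,
\label{volt}
\end{equation}
with real coefficients. As in \cite{SR,SRTZ}, the growth coefficients $\epsilon_r$ are taken to be nonzero throughout. Two species \emph{interact} if $A_{rs}\neq0$. The \emph{food web} is the graph whose vertices are the species and whose edges are the interacting pairs. Our main result assumes that
\begin{equation}
A_{rs}\ne0\quad\Longrightarrow\quad\epsilon_r\ne\epsilon_s .
\label{hyp}
\end{equation}
This holds if the $\epsilon_r$ are pairwise distinct. It also holds, with no genericity assumption, whenever each interaction is between a prey ($\epsilon>0$) and a predator ($\epsilon<0$).

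\subsection{Hamiltonian formulation and Volterra's integrals}

The material of this subsection is taken from \cite{V,SR,SRTZ}. In the variables $u_r=\log N_r$ the \emph{population system} is
\begin{equation}
\dot u_r=\epsilon_r+\sum_sA_{rs}e^{u_s}.
\label{pop}
\end{equation}
The \emph{canonical system} is obtained by adjoining the quantities of life $X_r$, with $\dot X_r=e^{u_r}$. If the momenta are defined by $u_r=p_r-1+\frac12\sum_sA_{rs}X_s$ and $\{p_r,X_s\}=\delta_{rs}$, it reads $\dot f=\{f,\HH\}$, with
\begin{equation}
\HH=\sum_r\big(\epsilon_rX_r-e^{u_r}\big).
\end{equation}
We regard the two systems as holomorphic vector fields on $\C^N$ and $\C^{2N}$. The coordinates $(u,X)$ and $(p,X)$ differ by an affine transformation.

The quantities $\HH_r=(u_r-\sum_sA_{rs}X_s)/\epsilon_r-t$ are conserved. Hence $\HH$ and the differences $\HH_r-\HH_1$ are $N$ independent autonomous integrals. Put
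\begin{equation}
C_{rs}=\frac{A_{rs}}{\epsilon_r\epsilon_s},\qquad
K_{rsl}=\epsilon_rA_{sl}+\epsilon_sA_{lr}+\epsilon_lA_{rs}.
\end{equation}
Then $\{\HH_r,\HH_s\}=C_{rs}$, and
\begin{equation}
\{\HH_r-\HH_l,\HH_s-\HH_l\}=C_{rs}+C_{sl}+C_{lr}=\frac{K_{rsl}}{\epsilon_r\epsilon_s\epsilon_l}.
\label{cocycle}
\end{equation}
Taking $B_r=C_{r1}$, we see that all the $K_{rsl}$ vanish if and only if
\begin{equation}
A_{rs}=\epsilon_r\epsilon_s(B_r-B_s)
\label{case}
\end{equation}
for some real numbers $B_r$, not necessarily distinct. This is Volterra's case. In it the population system has the $N-1$ independent integrals
\begin{equation}
\frac{u_r}{\epsilon_r}-\frac{u_1}{\epsilon_1}-(B_r-B_1)\sum_sN_s,\qquad r=2,\dots,N.
\label{popint}
\end{equation}
Formula (\ref{cocycle}) shows that (\ref{case}) is necessary for Volterra's particular integrals to commute. Our task is to exclude all other integrals.

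\subsection{A note about the meaning of integrability}\label{meaning}

Since we want to rule integrability out, we adopt a broad definition. A nonzero holomorphic vector field $v$ on $\C^n$ will be called \emph{integrable by quadratures} if there are meromorphic $1$-forms $\theta_1,\dots,\theta_{n-1}$ on $\C^n$ such that, with $\Omega_j=\theta_1\wedge\dots\wedge\theta_j$,
\begin{equation}
\theta_j(v)=0,\qquad d\Omega_j=0\quad(j=1,\dots,n-1),\qquad\Omega_{n-1}\not\equiv0 .
\label{solv}
\end{equation}
This is a meromorphic version of the solvable structures of \cite{SP,HA}. Call a point \emph{regular} if the $\theta_j$ are holomorphic and independent there. Near a regular point there are functions $F_j$ with
\begin{equation}
\Omega_j=dF_1\wedge\dots\wedge dF_j .
\label{prim}
\end{equation}
Indeed, once $F_1,\dots,F_{j-1}$ are known, $d\Omega_j=0$ says that $\theta_j$ is closed on their common level sets, and one quadrature gives $F_j$. The definition covers the usual notions, as follows.

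\medskip\noindent
(a) Suppose that $v_1=v,v_2,\dots,v_k$ are independent commuting meromorphic fields, with $n-k$ independent common integrals whose differentials are meromorphic (compare \cite{B}). This includes Liouville integrability and maximal superintegrability, and it allows logarithms of meromorphic functions as integrals. Take as the first $n-k$ forms the differentials of the integrals. Complete them with meromorphic forms $\vartheta_2,\dots,\vartheta_k$ such that $\vartheta_i(v_l)=\delta_{il}$ for $l=1,\dots,k$. Near a generic point the integrals extend to a coordinate system in which $v_i=\partial/\partial t_i$, and then $\vartheta_i=dt_i$ modulo the first $n-k$ forms. So (\ref{solv}) holds.

\medskip\noindent
(b) Let $N=3$, and let (\ref{pop}) have a nonconstant integral $F$ with $dF$ meromorphic. The form $\Omega_2=i_v(du_1\wedge du_2\wedge du_3)$ is closed, because $A_{rr}=0$, and $dF\wedge\Omega_2=0$. Hence $\Omega_2=dF\wedge\theta_2$ with $\theta_2$ meromorphic and $\theta_2(v)=0$, and (\ref{solv}) holds. This is Jacobi's last multiplier.

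\medskip\noindent
(c) If the population system is integrable by quadratures, so is the canonical system. It suffices to append the forms $dX_r-N_r\,du_1/\dot u_1$, because every meromorphic multiple of $\Omega_{N-1}\wedge du_1$ is a form of top degree on $\C^N$, and hence closed.

\medskip
We can now state what the next five subsections will prove.

\begin{theorem}\label{main}
Let the growth coefficients be nonzero and satisfy (\ref{hyp}). The following are equivalent.
\begin{enumerate}
\item[(i)] On each connected component of the food web, $A$ has the form (\ref{case}).
\item[(ii)] $\HH$ is one of $N$ independent meromorphic functions in involution on $\C^{2N}$.
\item[(iii)] The population system is integrable by quadratures.
\item[(iv)] The canonical system is integrable by quadratures.
\end{enumerate}
\end{theorem}

Different components do not interact, so Volterra's integrals give (i)$\Rightarrow$(ii). Remark (a), applied to the vector fields of the components and to their integrals (\ref{popint}), gives (i)$\Rightarrow$(iii). Remarks (a) and (c) show that each of (ii) and (iii) implies (iv). It remains to prove (iv)$\Rightarrow$(i).

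\subsection{About the complex periods of a single pair}

Let species $1$ and $2$ interact, and suppose that $a=\epsilon_1$ and $b=\epsilon_2$ are different. Multiplying all the $N_r$ and $X_r$ by $A_{12}$ is an affine change of $(u,X)$ that divides $A$ by $A_{12}$. So we may assume $A_{12}=1$. When the other species are absent, $x=N_1$ and $y=N_2$ obey
\begin{equation}
\dot u_1=a+y,\qquad\dot u_2=b-x,
\label{pair}
\end{equation}
with the integral
\begin{equation}
h=x+y-bu_1+au_2 .
\label{h}
\end{equation}

By a \emph{loop} we mean a closed path in the complex $(u_1,u_2)$-plane that lies in a level curve of $h$ and avoids the equilibria. Fix real numbers $\alpha,\beta$ and $\kappa\ne0$, and write $x^\alpha y^\beta=e^{\alpha u_1+\beta u_2}$. To a loop $\ell$ based at a point $P$ we attach
\begin{equation}
T_\ell=\int_\ell dt,\qquad\lambda_\ell=e^{\kappa T_\ell},\qquad M_\ell=\int_\ell e^{\kappa t}x^\alpha y^\beta\,dt,
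\end{equation}
where $t$ is the complex time elapsed from $P$. Since $h$ is a submersion along $\ell$, the loop deforms into loops based at all points near $P$. The three quantities are holomorphic in $P$, and $T_\ell$ depends only on $h(P)$. From $M_{\ell\ell'}=M_\ell+\lambda_\ell M_{\ell'}$ we obtain, for a commutator $\gamma=\ell\ell'\ell^{-1}\ell'^{-1}$,
\begin{equation}
T_\gamma=0,\qquad M_\gamma=(1-\lambda_{\ell'})M_\ell-(1-\lambda_\ell)M_{\ell'} .
\label{comm}
\end{equation}

We first construct loops with small nonzero period. Set
\[
\sigma=x+y,\qquad z=x/\sigma,\qquad\Lambda=b\log z-a\log(1-z),\qquad\varphi=\log z-\log(1-z),
\]
with $u_1=\log\sigma+\log z$ and $u_2=\log\sigma+\log(1-z)$. Then
\[
h=\sigma+(a-b)\log\sigma-\Lambda,\qquad dt=\frac{d\varphi}{\sigma+a-b}.
\]
Starting from $z_0$, let $z$ describe a Pochhammer contour: once around $0$, once around $1$, then backwards around $0$ and backwards around $1$. Both $\log z$ and $\log(1-z)$ return to their initial values. If the initial value $\sigma_0$ is large, the conservation of $h$ determines $\sigma$ along the contour as a single-valued function of $\Lambda$,
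\[
\sigma=\sigma_0+\Lambda-\Lambda_0+O(1/\sigma_0).
\]
The contour therefore lifts to a loop $\delta$. We have $\oint d\varphi=0$ and
\[
\oint\Lambda\,d\varphi=(a-b)\oint\log z\;d\log(1-z)=(2\pi i)^2(a-b).
\]
Expanding $dt$ in powers of $1/\sigma_0$ gives
\begin{equation}
T_\delta=\frac{4\pi^2(a-b)}{\sigma_0^2}+O(\sigma_0^{-3}),\qquad
M_\delta=x_0^\alpha y_0^\beta\;O(\sigma_0^{-1}).
\label{poch}
\end{equation}
The contours can be chosen so that these estimates are uniform for $z_0$ in a compact subset of $\C\setminus\{0,1\}$. Thus, for large $\sigma_0$, we have $\lambda_\delta\neq1$, and $T_\delta$ is a nonconstant function of $h$.

A loop with these two properties exists at every point lying over the region
\[
{\mathcal V}=\{(x,y):\ |x|>x_*,\ \tfrac12<|y/x|<2\},
\]
provided $x_*$ is large. To see this, choose $\eta\in(0,\frac12)$ so small, and $x_*$ so large, that
\[
\frac{d\sigma}{du_1}=\frac{ax+by}{a+y}
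\]
differs from $b-a$ by at most $|a-b|/2$ whenever $|x|>x_*$ and $|\sigma|\le\eta|x|$. On the part of $\mathcal V$ where $|\sigma|\geq\eta|x|$, the variable $z$ stays in a compact subset of $\C\setminus\{0,1\}$, so (\ref{poch}) applies after increasing $x_*$. From any other point of $\mathcal V$, follow the orbit while $u_1$ moves in the imaginary direction. Then $|x|$ is constant and $\sigma$ drifts at a rate bounded away from zero in the direction $i(b-a)$, so we reach $|\sigma|=\eta|x|$. The loop found there can be carried back to the starting point along the same path.

\subsection{From the periods to an algebraic problem}

Suppose that $M_\gamma=0$ for all commutators based at points over $\mathcal V$. By (\ref{comm}), the number
\[
G(P)=\frac{M_\ell}{\lambda_\ell-1}
\]
is then the same for all loops at $P$ with $\lambda_\ell\ne1$. It therefore defines a holomorphic function of $P$. Moreover $G(P)$ is the initial value of the unique solution of $\dot G+\kappa G=x^\alpha y^\beta$ that returns to itself along $\ell$. Moving $P$ along its orbit, we find
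\begin{equation}
\big[\kappa+ax\partial_x+by\partial_y+xy(\partial_x-\partial_y)\big]G=x^\alpha y^\beta .
\label{coh}
\end{equation}

The translations of $(u_1,u_2)$ by $2\pi i\Z^2$ map loops to loops and preserve $dt$. Hence $R=x^{-\alpha}y^{-\beta}G$ is single-valued on $\mathcal V$, and it has a Laurent expansion on this Reinhardt domain. On the tori $|y|=\frac32|x|$, formula (\ref{poch}) gives $R=O(|x|)$. By Cauchy's inequalities, $R$ has no terms of total degree above $1$. We may thus write $G=\sum c_{jk}x^jy^k$, with $(j,k)\in(\alpha,\beta)+\Z^2$ and $j+k$ bounded above, and (\ref{coh}) becomes
\begin{equation}
(\kappa+aj+bk)\,c_{jk}+j\,c_{j,k-1}-k\,c_{j-1,k}=\delta_{j\alpha}\delta_{k\beta}.
\label{rec}
\end{equation}

Each diagonal $j+k=d$ contains only finitely many nonzero coefficients. We argue by downward induction on $d$. If the claim holds for $d+1$, then $j\,c_{j,k-1}=k\,c_{j-1,k}$ for $j+k=d+1$ and large $|j|$. Since $|k/j|\to1$, a nonzero tail of the diagonal $d$ cannot decay exponentially. But both tails do decay exponentially, because the series converges for $\frac12<|y/x|<2$. So they vanish.

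Next, put $j_0=0$ if $\alpha$ is a nonnegative integer, and $j_0=\alpha$ otherwise. Define $k_0$ from $\beta$ in the same way. We claim that
\begin{equation}
c_{jk}\ne0\quad\Longrightarrow\quad j\geq j_0,\quad k\geq k_0 .
\label{supp}
\end{equation}
Again we use downward induction on the degree. Let $c_{j,k-1}$ be the nonzero coefficient with the smallest $j$ on its diagonal, and suppose $j<j_0$. Then $j\neq0$ and $j\ne\alpha$. Also $c_{j-1,k}=0$ by minimality, and $c_{jk}=0$ by induction. This contradicts (\ref{rec}). The bound on $k$ follows in the same way. Hence only finitely many $c_{jk}$ are nonzero, and we have obtained the following alternative.

\begin{result}\label{A}
Let $a\ne b$ and $\kappa\ne0$. Either (\ref{coh}) has a \emph{finite solution}, meaning $x^\alpha y^\beta$ times a Laurent polynomial, or there are a loop $\delta$ and a commutator $\gamma$, with a common base point, such that $T_\delta$ is nonconstant and $M_\gamma\neq0$.
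\end{result}

Finite solutions are rare. Suppose that one exists and that $\beta$ is not a nonnegative integer, so that $k_0=\beta\ne0$. On the lowest row, (\ref{rec}) reads
\[
(\kappa+aj+b\beta)\,c_{j\beta}-\beta\,c_{j-1,\beta}=\delta_{j\alpha}.
\]
This row is not zero, and its last nonzero entry must be $c_{\alpha-1,\beta}$. By (\ref{supp}), $\alpha$ is then a positive integer. The first nonzero entry $c_{j\beta}$ has $0\le j<\alpha$ and satisfies $\kappa+aj+b\beta=0$.

Under the same assumption, let $d\geq\alpha+\beta-1$ be the degree of $G$, and let $c_{jk}$ be the nonzero coefficient of degree $d$ with the smallest $j$. Since $k\geq\beta$, equation (\ref{rec}) at $(j,k+1)$ gives $j=0$. At $(0,d)$ it then gives $\kappa+bd=0$.

The argument on the lowest row applies equally to the first column: if $\alpha$ is not a nonnegative integer, then $\beta$ is a positive integer. Consequently, unless $\alpha=\beta=0$, one of the two exponents is a positive integer.

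We need two more cases, in both of which $G$ is a polynomial by (\ref{supp}). Let $d$ be its degree and $G_i$ its homogeneous part of degree $i$. If $d\geq\alpha+\beta$, then $(\partial_x-\partial_y)G_d=0$, so $G_d$ is a nonzero multiple of $(x+y)^d$.

Let $\alpha=\beta=1$. Restricting (\ref{coh}) to the axes, we see that $x^j$ can occur in $G$ only if $\kappa+aj=0$, and $y^k$ only if $\kappa+bk=0$. If $d\ge2$, both $x^d$ and $y^d$ occur, contrary to $a\ne b$. A constant is not a solution. So $d=1$, and $\kappa=-a$ or $\kappa=-b$.

Let $\beta=0$ and let $\alpha$ be a positive integer. The same restrictions hold, except that $x^\alpha$ must occur in $G$ and is exempt from them. Thus $d\geq\alpha$ and $\kappa+bd=0$. If $d>\alpha$ we would also have $\kappa+ad=0$, which is impossible. So $d=\alpha$ and $\kappa=-b\alpha$. It follows that $(\kappa+ax\partial_x+by\partial_y)G_\alpha$ is a multiple of $x(x+y)^{\alpha-1}$, and setting $y=0$ shows that the multiple is $1$. The terms of degree $\alpha$ in (\ref{coh}) now give
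\[
z(1-z)\frac{d}{dz}G_{\alpha-1}(z,1-z)=z^\alpha-z .
\]
For $\alpha\geq2$ the right-hand side is negative on $(0,1)$, so $G_{\alpha-1}(1,0)\neq G_{\alpha-1}(0,1)$. The latter value is zero, because $\kappa+b(\alpha-1)=-b\ne0$. Hence $x^{\alpha-1}$ occurs in $G$, and $\kappa=-a(\alpha-1)$. We collect these facts.

\begin{result}\label{B}
Let $a\neq b$, $\kappa\ne0$ and $(\alpha,\beta)\ne(0,0)$, and let (\ref{coh}) have a finite solution. Then $\alpha$ or $\beta$ is a positive integer. Moreover:
\begin{enumerate}
\item[(1)] if $\beta$ is not a nonnegative integer, then $\kappa+aj+b\beta=0$ for some integer $0\le j<\alpha$, and $\kappa+bd=0$ for some $d\geq\alpha+\beta-1$;
\item[(2)] if $\alpha=\beta=1$, then $\kappa=-a$ or $\kappa=-b$;
\item[(3)] if $\beta=0$, then $\kappa=-b\alpha$, and for $\alpha\geq2$ also $\kappa=-a(\alpha-1)$.
\end{enumerate}
\end{result}

\subsection{Adding rare species}\label{rare}

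We return to the full system, still with $A_{12}=1$ and $a\ne b$. A third species determines the numbers
\begin{equation}
\alpha=\frac{A_{32}}{A_{12}},\qquad\beta=\frac{A_{13}}{A_{12}},\qquad
\kappa_3=\epsilon_3-a\alpha-b\beta=\frac{K_{123}}{A_{12}} .
\label{exps}
\end{equation}
We consider two configurations.
\begin{enumerate}
\item[I.] $\kappa_3\ne0$. Here we put $\kappa=\kappa_3$.
\item[II.] $\kappa_3=0$, and a fourth species has $A_{14}=A_{24}=0$ and $\mu=A_{34}\ne0$. Here we put $\kappa=\epsilon_4$.
\end{enumerate}
Nothing is assumed about the remaining species. In this subsection and the next we suppose that the canonical system satisfies (\ref{solv}) and that (\ref{coh}) has no finite solution, and we derive a contradiction.

Take $\delta$ and $\gamma$ from Result \ref{A}. By moving their base point $P$ slightly, we can arrange that:
\begin{itemize}
\item $a+y$, $M_\gamma$ and $dT_\delta/dh$ are nonzero at $P$;
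\item the hyperplane $\Sigma=\{u_1=u_1(P)\}\subset\C^{2N}$ contains regular points of (\ref{solv}), which are then dense in $\Sigma$;
\item $\lambda_\delta(P)$ is an algebraic number.
\end{itemize}
The first two conditions hold on an open dense set. The third holds on a dense set, because $\lambda_\delta$ is an open map. Let $\Pi$ be the minimal polynomial of $\lambda_\delta(P)$, scaled to have integer coefficients. Then $\Pi(\lambda_\delta(h))$ has a simple zero at $h(P)$.

In the variables $(u_1,u_2,N_3,\dots,N_N)$ the equations are holomorphic also where $N_3=\dots=N_N=0$, and there they reduce to (\ref{pair}). So a solution that starts on $\Sigma$, with $u_2$ near $u_2(P)$ and $N_3,\dots,N_N$ small, can be continued along any given loop $\ell$ at $P$ until it returns to $\Sigma$. In the coordinates $\zeta=(u_2,\dots,u_N,X)$ of $\Sigma$, the return map, or \emph{holonomy}, has the form
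\begin{equation}
\Phi_\ell(\zeta)=\zeta+\phi_\ell(u_2,N_3,\dots,N_N).
\label{hol}
\end{equation}
The displacement $\phi_\ell$ is holomorphic near $(u_2(P),0,\dots,0)$, being the integral of $\dot\zeta$ along the continued solution. In particular $\Phi_\ell$ induces a holomorphic map of the variables $(u_2,N_3,\dots,N_N)$, which preserves each hyperplane $N_s=0$.

Write $\Pi(\lambda)^4=\sum_jn_j\lambda^j$, and define
\begin{equation}
\Psi_0=\Phi_\gamma,\qquad
\Psi_1=\prod_j\Phi_\delta^{-j}\,\Phi_\gamma^{\,n_j}\,\Phi_\delta^{\,j},\qquad
\Psi_{i+1}=\Psi_i^{-1}\Psi_{i-1}^{-1}\Psi_i\Psi_{i-1},
\label{psi}
\end{equation}
where the product is taken in any fixed order. We shall show that no $\Psi_i$ is the identity.

For this we exhibit an invariant surface in the space $(u_2,N_3,\dots,N_N)$, with coordinates $(E,w)$, on which
\begin{equation}
\begin{aligned}
\Phi_\delta(E,w)&=\big(E+O(w),\ \lambda(E)w+O(w^2)\big),\\
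\Phi_\gamma(E,w)&=\big(E+m(E)w+O(w^2),\ w+m_1(E)w^2+O(w^3)\big).
\end{aligned}
\label{plane}
\end{equation}
The surface will contain a point $(E_*,0)$, as close as we wish to $(u_2(P),0,\dots,0)$, at which
\begin{equation}
m(E_*)\neq0\quad\text{and}\quad\Pi(\lambda(E))\ \text{has a simple zero.}
\label{star}
\end{equation}

In configuration I, set $N_s=0$ for $s>3$, and let $E=h+N_3$ and $w=N_3x^{-\alpha}y^{-\beta}$. The equations are
\[
\dot u_1=a+y+\beta N_3,\qquad\dot u_2=b-x-\alpha N_3,\qquad\dot u_3=\epsilon_3-\beta x+\alpha y,
\]
whence
\[
\dot w=\kappa w,\qquad\dot E=\kappa\,x^\alpha y^\beta w .
\]
This gives (\ref{plane}) with $\lambda=\lambda_\delta$ and $m=\kappa M_\gamma$, and (\ref{star}) holds at $E_*=h(P)$.

In configuration II, set $N_s=0$ for $s>4$, and let $E=h+N_3+N_4$ and $w=N_4$. Now
\[
\dot E=\kappa w,\qquad\dot w=(\kappa-\mu N_3)w,\qquad\frac{d}{dt}(u_3-\alpha u_1-\beta u_2)=\mu w .
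\]
Hence $J=N_3x^{-\alpha}y^{-\beta}e^{-\mu E/\kappa}$ is conserved, and $(E,w,J)$ are local coordinates in place of $(u_2,N_3,N_4)$. We take as our surface a level set of $J$, with $J$ small and nonzero.

Every holonomy fixes the points with $w=0$. To first order it multiplies $w$ by the final value of $W(t)=\exp\int_0^t(\kappa-\mu N_3)\,dt$, computed on $w=0$. Since multipliers commute, this final value is $1$ for the commutator $\gamma$. Thus (\ref{plane}) holds with $\lambda=\lambda_\delta+O(J)$. Using $\kappa W=\dot W+\mu N_3W$, we get
\[
m=\kappa\int_\gamma W\,dt=\mu\int_\gamma N_3W\,dt=\mu Je^{\mu E/\kappa}\big(M_\gamma+O(J)\big).
\]
A simple zero persists under small perturbations. So (\ref{star}) holds for all small $J\ne0$, at a point $E_*$ that tends to $h(P)$ as $J\to0$.

From now on the two configurations are treated together. Near $E_*$, let $\chi(E)\neq0$ solve $m\chi'+m_1\chi=0$. Take $\int(\chi/m)\,dE$ and $\chi w$ as new coordinates, again called $E$ and $w$. This preserves the form (\ref{plane}) and the multiplier $\lambda$, and it makes $m=1$ and $m_1=0$.

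We say that a map has \emph{symbol} $U(E)w^k$, with $k\geq1$, if it acts by
\[
E\mapsto E+kU(E)w^k+O(w^{k+1}),\qquad\log w\mapsto\log w-U'(E)w^k+O(w^{k+1}).
\]
Its leading term is the Hamiltonian vector field of $Uw^k$ for the form $dE\wedge d\log w$. Differentiation with respect to $E$ or $\log w$ does not lower the order in $w$, so Taylor's formula gives three rules.
\begin{itemize}
\item Symbols with the same $k$ add under composition.
\item Passing from $\Psi$ to $\Phi_\delta^{-1}\Psi\Phi_\delta$ multiplies $U$ by $\lambda^k$. Indeed, up to $O(w)$, $\Phi_\delta$ is the area-preserving map $(E,\log w)\mapsto(E,\log w+\log\lambda)$.
\item The commutator of maps with symbols $Uw^k$ and $Vw^l$ has as its symbol their Poisson bracket, $\pm(kUV'-lU'V)w^{k+l}$.
\end{itemize}
It follows that $\Psi_0$ has symbol $w$ and $\Psi_1$ has symbol $\Pi(\lambda)^4w$. In general $\Psi_i$ has symbol $U_iw^{k_i}$, where $k_0,k_1,k_2,\ldots=1,1,2,3,5,\dots$ are the Fibonacci numbers.

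Let $q_i$ be the order of vanishing of $U_i$ at $E_*$, so that $q_0=0$ and $q_1=4$. As long as $D_i=k_{i-1}q_i-k_iq_{i-1}$ is nonzero, the third rule gives $U_{i+1}\not\equiv0$ and $q_{i+1}=q_i+q_{i-1}-1$. Then $D_{i+1}=-D_i-k_i$. Since $D_1=4$, induction yields
\[
D_i=4(-1)^{i-1}-k_{i-2}\qquad(k_{-1}=0).
\]
This never vanishes, because $4$ is not a Fibonacci number. Therefore \emph{no $\Psi_i$ induces the identity near $(E_*,0)$}.

\subsection{The obstruction to integrability}

We now show that (\ref{solv}) forces $\Psi_i$ to be the identity for large $i$.

At $N_3=\dots=N_N=0$, each component of the displacement in (\ref{hol}) is the integral over $\ell$ of a linear combination of $dt$, $x\,dt$ and $y\,dt$. These forms are single-valued, so their integrals vanish on products of conjugates of commutators. Hence the displacements of $\Psi_0$ and $\Psi_1$ vanish there. Consider the convex domains
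\[
\DD_\varrho=\{\zeta\in\Sigma:\ |u_2-u_2(P)|<\varrho,\quad\mathrm{Re}\,u_s<\varrho-\Gamma\ \ (s\geq3)\},
\]
with the maximum norm on $\Sigma$. We fix $\rho>0$ small and then $\Gamma$ large. On $\DD_{2\rho}$ the flow is then transversal to $\Sigma$, and $\Psi_0$, $\Psi_1$ are defined and have displacement at most $\rho/100$.

We recall the commutator estimate of \cite{Ghys,LR}, with its short proof. Let $\Phi$ and $\Psi$ be holomorphic on $\DD_\varrho$, with displacement at most $\nu\le\tau/4$. By Cauchy's inequality the displacements have Lipschitz constant at most $\nu/\tau$ on $\DD_{\varrho-\tau}$. By the contraction principle the inverses exist on $\DD_{\varrho-2\tau}$, with displacement at most $\nu$ and Lipschitz constant at most $4/3$. On $\DD_{\varrho-3\tau}$ we have $|\Phi\Psi-\Psi\Phi|\le2\nu^2/\tau$. Applying $\Phi^{-1}\Psi^{-1}$ to both terms gives
\[
|\Phi^{-1}\Psi^{-1}\Phi\Psi-\mathrm{id}|\le4\nu^2/\tau\qquad\text{on }\DD_{\varrho-3\tau}.
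\]
To construct $\Psi_{i+1}$, for $i\geq1$, we use this estimate with $\nu=2^{1-i}\rho/100$ and $\tau=2^{-i}\rho/3$. The losses $3\tau$ add up to $\rho$, and induction gives
\begin{equation}
|\Psi_i-\mathrm{id}|\le2^{-i}\rho/100\qquad\text{on }\DD_\rho,\ \text{for all }i.
\label{conv}
\end{equation}
Each displacement is bounded, independent of $X$, and $2\pi i$-periodic in $u_3,\dots,u_N$. It therefore extends holomorphically to the polydisc $|u_2-u_2(P)|<\rho$, $|N_s|<e^{\rho-\Gamma}$ ($s\geq3$).

The forms $\Omega_j$ are closed and are annihilated by the vector field. In any flow box they are therefore pulled back from a transversal, as meromorphic forms. Consequently their restrictions to $\Sigma$ are preserved by all holonomies, and so by all the $\Psi_i$.

Choose a regular point in $\DD_\rho$. Near it, the functions $F_1,\dots,F_{2N-1}$ of (\ref{prim}) are coordinates on $\Sigma$. By (\ref{conv}), for large $i$ the map $\Psi_i$ sends a fixed small coordinate polydisc into this chart. Since it preserves $dF_1\wedge\dots\wedge dF_j$ for every $j$, it is triangular there:
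\[
F_j\circ\Psi_i=F_j+g_{ij}(F_1,\dots,F_{j-1}).
\]
If two triangular maps fix $F_1,\dots,F_{j-1}$, their commutator also fixes $F_j$. So if $\Psi_{i-1}$ and $\Psi_i$ fix $F_1,\dots,F_{j-1}$, then $\Psi_{i+1}$ and $\Psi_{i+2}$ fix $F_1,\dots,F_j$. After $2N-1$ such steps we find a map $\Psi_i$ that is the identity on an open set, and hence on all of $\DD_\rho$.

The displacement of this map vanishes on the whole polydisc above. But the point $(E_*,0)$ of subsection \ref{rare} can be taken inside that polydisc without changing the maps (\ref{psi}). This is the required contradiction, and we have proved:

\begin{result}\label{C}
Let $A_{12}\ne0$ and $\epsilon_1\ne\epsilon_2$, and suppose that configuration I or II occurs. If the canonical $N$-species system is integrable by quadratures, then (\ref{coh}) has a finite solution.
\end{result}

\subsection{Back to the integrable case}

We can now prove (iv)$\Rightarrow$(i) in Theorem \ref{main}. Assume (\ref{hyp}) and (iv).

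Consider first three species that form a connected subgraph of the food web, and suppose that $K_{123}\ne0$. Number them so that $|A_{12}|$ is the largest of the three coefficients. We are in configuration I, with $|\alpha|,|\beta|\le1$ and $(\alpha,\beta)\neq(0,0)$. By Results \ref{B} and \ref{C}, one of the exponents equals $1$. Exchanging species $1$ and $2$ exchanges $\alpha$ and $\beta$, so we may take $\alpha=1$. Then $\epsilon_3=\kappa+a+b\beta$, and there are three possibilities.
\begin{itemize}
\item If $\beta\ne0,1$, Result \ref{B}(1) gives $\kappa=-b\beta$. So $\epsilon_3=\epsilon_1$ although $A_{13}\ne0$, contrary to (\ref{hyp}).
\item If $\beta=1$, Result \ref{B}(2) gives $\epsilon_3=\epsilon_2$ or $\epsilon_3=\epsilon_1$. All three pairs interact, so this also contradicts (\ref{hyp}).
\item If $\beta=0$, Result \ref{B}(3) gives $\epsilon_3=\epsilon_1-\epsilon_2$. Here $A_{32}=A_{12}$ and $A_{13}=0$, so the same argument applies with species $1$ and $3$ exchanged, and gives $\epsilon_1=\epsilon_3-\epsilon_2$. Hence $\epsilon_2=0$, which is excluded.
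\end{itemize}
Therefore \emph{$K_{rsl}=0$ for every connected triple}.

Suppose next that $K$ is nonzero on some other triple inside one component of the food web. This triple contains exactly one interacting pair, say $\{1,2\}$. On a shortest path from this pair to the remaining member of the triple, call $3$ and $4$ the species at distance one and two. Then $A_{14}=A_{24}=0$ and $A_{34}\ne0$, and we may assume $A_{23}\ne0$.

If $A_{13}\neq0$, the triples $134$, $234$ and $123$ are all connected. By (\ref{cocycle}), the first two give $C_{13}=-C_{34}=C_{23}$. The third then gives $C_{12}=0$, which is false. So $A_{13}=0$, and the four species form a chain $1-2-3-4$.

Since $K_{123}=0$, this is configuration II, with $\beta=0$, $\alpha=\epsilon_3/\epsilon_1$ and $\kappa=\epsilon_4$. Results \ref{B} and \ref{C} give
\[
\frac{\epsilon_3}{\epsilon_1}=\alpha>0,\qquad\frac{\epsilon_4}{\epsilon_2}=-\alpha<0 .
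\]
The reversed chain $4-3-2-1$ is also in configuration II, and for it the first inequality reads $\epsilon_2/\epsilon_4>0$. This is a contradiction.

Thus all the $K_{rsl}$ vanish within each component, and (\ref{case}) holds there. Theorem \ref{main} is proved. \hfill$\square$

\medskip
The matrix (\ref{case}) has rank at most two. So, under the hypotheses of Theorem \ref{main}, \emph{a connected system with $\mathrm{rank}\,A\geq4$ is never integrable}. This applies, for example, to food chains with four or more species. It also applies to two predator-prey pairs joined by any sufficiently weak nonzero couplings that respect (\ref{hyp}).

\subsection{Three species with arbitrary nonzero growth coefficients}

Result \ref{C} needs only one interacting pair with different growth coefficients. For $N=3$ this lets us dispense with (\ref{hyp}). Suppose that the web is connected, that the canonical system is integrable by quadratures, that $K_{123}\ne0$, and that the $\epsilon_r$ are not all equal. By Theorem \ref{main}, condition (\ref{hyp}) fails. So we can number the species in such a way that
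\[
\epsilon_1=a\ne b=\epsilon_2=\epsilon_3,\qquad A_{23}\ne0,\qquad|A_{12}|\geq|A_{13}| .
\]
By connectedness $A_{12}\neq0$. We are in configuration I, with $\alpha\neq0$, $|\beta|\le1$ and $\kappa=b(1-\beta)-a\alpha$.

If $\beta\ne0,1$, then $\alpha$ is a positive integer, and the two relations of Result \ref{B}(1) become
\[
b=a(\alpha-j),\qquad b(d+1-\beta)=a\alpha .
\]
Thus $(\alpha-j)(d+1-\beta)=\alpha$. Since $\alpha-j\geq1$ and $d+1-\beta\geq\alpha$, this forces $\alpha-j=1$ and $a=b$, which is excluded.

If $\beta=0$ and $\alpha\geq2$, the relation $\kappa=-a(\alpha-1)$ of Result \ref{B}(3) again gives $a=b$. So $\beta=0$ requires $\alpha=1$, and then $\kappa=-b$ gives $a=2b$. The only other possibility is $\beta=1$, that is, $A_{12}=A_{13}$.

Conversely, by remarks (b) and (c) of subsection \ref{meaning}, each surviving case is integrable as soon as we display one integral with meromorphic differential. If all the $\epsilon_r$ are equal, such an integral is
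\[
A_{23}u_1+A_{31}u_2+A_{12}u_3-(A_{23}+A_{31}+A_{12})\log(N_1+N_2+N_3).
\]
If $\epsilon_2=\epsilon_3$ and $A_{12}=A_{13}=1$, then $x=N_1$ and $y=N_2+N_3$ obey (\ref{pair}), and (\ref{h}) is an integral. Finally, let $\epsilon=(2b,b,b)$, $A_{12}=A_{32}=1$ and $A_{13}=0$. Put $\xi=1+N_3/N_1$, $\tilde x=\xi^2N_1$ and $\tilde y=\xi N_2$. Then $\dot\xi=b(1-\xi)$, and
\[
\frac{d}{dt}\log\tilde x=\frac{2b+\tilde y}{\xi},\qquad\frac{d}{dt}\log\tilde y=\frac{b-\tilde x}{\xi}.
\]
So $\tilde x+\tilde y-b\log\tilde x+2b\log\tilde y$ is conserved. Integrals of this kind are the subject of \cite{GMRSW,Cairo}, and we claim no novelty for them. What we add is that the list is complete.

\begin{theorem}\label{three}
Let $N=3$, let the food web be connected, and let the growth coefficients be nonzero. The population system, or equivalently the canonical system, is integrable by quadratures if and only if, for some numbering of the species, one of the following holds:
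\begin{enumerate}
\item[(1)] $A$ has Volterra's form (\ref{case});
\item[(2)] $\epsilon_1=\epsilon_2=\epsilon_3$;
\item[(3)] $\epsilon_2=\epsilon_3$ and $A_{12}=A_{13}$;
\item[(4)] $\epsilon_1=2\epsilon_2=2\epsilon_3$, $A_{12}=A_{32}$ and $A_{13}=0$.
\end{enumerate}
\end{theorem}

\subsection{A richer model with equal growth coefficients}

Condition (\ref{hyp}) cannot be removed from Theorem \ref{main}, even if we require all species to coexist. The following example uses a mechanism exploited in \cite{KMQ1,KMQ2}: species with the same growth coefficient and the same external interactions act through their sum. Take one predator $N_0$ and $n$ cyclic triples of prey $N_{ij}$, where $i=1,\dots,n$ and $j\in\Z/3\Z$. For $a>0>b$, let
\[
\dot N_{ij}=N_{ij}\big(a-N_0+N_{i,j+1}-N_{i,j-1}\big),\qquad
\dot N_0=N_0\Big(b+\sum_{i,j}N_{ij}\Big).
\]
The web is connected, and $Q_0=a$, $Q_{ij}=-b/(3n)$ is a positive equilibrium. For the bracket $\{u_r,u_s\}=A_{rs}$, the population system has the Hamiltonian $\sum_r(N_r-Q_ru_r)$, whose real level sets are compact.

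The kernel of $A$ consists of the vectors that vanish at the predator, are constant on each triple, and have sum zero. So there are $n-1$ Casimirs and $n+1$ degrees of freedom. The $n$ functions
\[
\frac{(N_{i1}+N_{i2}+N_{i3})^3}{N_{i1}N_{i2}N_{i3}}
\]
are conserved, since numerator and denominator both grow at the rate $3(a-N_0)$. Each depends only on the differences $u_{ij}-u_{ik}$, which commute with all variables outside the $i$-th triple. These functions are therefore in involution. Together with the Casimirs and the Hamiltonian, which alone depends on $N_0$, they are independent. The system is thus Liouville integrable, with $\mathrm{rank}\,A=2n+2$.

\section{Concluding remarks}

Volterra's condition was introduced to make one specific set of integrals commute. Theorem \ref{main} shows that, under (\ref{hyp}), it is forced by integrability itself. This answers the final question of \cite{SR} for the systems (\ref{volt}) that satisfy (\ref{hyp}): a connected integrable community is Volterra's, and so, by \cite{RZ1}, it has at most one degree of freedom. A connected integrable model with nonzero growth coefficients and more conjugate pairs must contain two interacting species with exactly the same growth coefficient, as our last example does.

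The obstruction concerns integrals and forms that are meromorphic on the complex space of the logarithmic or canonical variables. It does not exclude integrals that are only smooth or real analytic for positive populations, or that exist only on special levels of the Casimirs. We have also not treated vanishing growth coefficients, or the case in which (\ref{hyp}) fails and $N\geq4$. In the latter case Results \ref{B} and \ref{C} still restrict every triple that contains an interacting pair with different growth coefficients, and they may serve as a starting point for a full classification.

\end{document}
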